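\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Sharp criterion for a soft phonon at the spin-Peierls transition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We analyze the complex poles of the phonon propagator in the
Cross-Fisher theory. The Peierls-active phonon becomes the critical mode
if and only if $\Omega_0<\kappa_*T_{SP}$, with $1.477<\kappa_*<1.479$.
This replaces the condition $\Omega_0<2.2\,T_{SP}$ of Gros and Werner.
The threshold is marked by a triple pole. We then drop the random phase
approximation and prove, for Heisenberg chains coupled to harmonic
quantum phonons of arbitrary dispersion, that a soft phonon requires
$\Omega_0^3\le4\sqrt3\,g^2J_*$, where $J_*$ is an explicit exchange
scale. Far above this bound a sharp phonon line survives at all
temperatures, and critical fluctuations must form a central peak.
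Finally, we give the thresholds for anisotropic chains and for the
ordinary Peierls transition.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\paragraph*{Introduction}
The slow mode at a continuous structural transition may be a phonon that
has lost its restoring force, or a separate relaxation mode seen as a
central peak \cite{Bruce}. Spin-Peierls compounds offer examples of
both. A phonon softens in TiOCl \cite{Abel}, while the Peierls-active
phonons of CuGeO$_3$ harden \cite{Braden}. Gros and Werner (GW)
\cite{GW} found both regimes within the random phase approximation (RPA)
of Cross and Fisher (CF) \cite{CF}. They placed the boundary at a bare
phonon frequency $\Omega_0=2.2\,T_{SP}$, where $T_{SP}$ is the transition
temperature. Dobry, Cabra and Rossini \cite{Dobry} extended this
criterion to finite transverse dispersion, using an RPA in the
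interchain coupling.

Two questions have remained. First, both criteria use only the real part
of the self-energy, although the imaginary part gives the leading
frequency dependence. Holicki, Fehske and Werner \cite{Holicki} followed
the complex poles of the xy chain numerically, for one parameter set in
each regime, but the boundary has to our knowledge not been located.
Second, GW left open whether RPA can be trusted in the central-peak
regime. Its use for CuGeO$_3$ has been disputed \cite{Uhrig,Pouget}, and
the evidence beyond RPA is mainly numerical \cite{Sandvik,Michel}.

Here we determine the exact boundary of the CF theory,
$\Omega_0\approx1.48\,T_{SP}$, and show that it also gives a necessary
condition for any number of phonon branches. We then prove a bound on
phonon softening for the full lattice Hamiltonian, which involves
neither RPA nor bosonization.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
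\paragraph*{RPA approach}
We set $\hbar=k_B=1$. A phonon at $q=\pi$ with spin-phonon coupling $g$
has the retarded RPA propagator
\begin{equation}
D(\omega)=\frac{2\Omega_0}
{\omega^2-\Omega_0^2-2\Omega_0g^2\chi_\pi(\omega)} .
\label{D}
\end{equation}
Bosonization \cite{CF,Schulz} gives the dimer response
$\chi_\pi(\omega)=\chi_\pi(0)f(z)$, with $z=-i\omega/(4\pi T)$,
\begin{equation}
f(z)=\frac{R(z)^2}{R(0)^2},\qquad
R(z)=\frac{\Gamma(a+z)}{\Gamma(1-a+z)},
\label{f}
\end{equation}
and $\chi_\pi(0)\propto-T^{-p}$, $p=2-4a$. The Heisenberg chain has
$a=1/4$ and $p=1$. We allow any $0<a<1/2$ and, like GW, use
Eq.~(\ref{f}) at all $T\ge T_{SP}$. The transition occurs when
$2g^2\chi_\pi(0)=-\Omega_0$. The poles of $D$ are therefore the zeros of
\begin{equation}
E(z)=1+\frac{z^2}{b^2}-c\,f(z),
\label{E}
\end{equation}
where $b=\Omega_0/(4\pi T)$ and $c=(T_{SP}/T)^p\le1$. A real zero $z=-x$
describes relaxation at the rate $4\pi Tx$. A non-real zero describes a
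damped oscillation.

For $T\to\infty$ the term $cf$ vanishes at fixed $\omega$, so two
non-real zeros tend to $\omega=\pm\Omega_0$. We call their continuations
under cooling the phonon poles. The phonon is soft if one of them
arrives at $\omega=0$ for $T=T_{SP}$.

We need two properties of $f$. Expanding Euler's beta integral gives
\begin{equation}
R(z)=\sum_{n\ge0}\frac{r_n}{z+a+n},\qquad r_n>0,
\label{stieltjes}
\end{equation}
and the reflection formula gives
\begin{equation}
f(-x)=f(x)\,s(x)^2,\qquad s(x)=\frac{\sin\pi(a+x)}{\sin\pi(a-x)} .
\label{refl}
\end{equation}
By Eq.~(\ref{stieltjes}), $f<1$ for $z>0$. For $\mathrm{Re}\,z\ge0$ and
$\mathrm{Im}\,z>0$ it gives $\mathrm{Im}f<0$, and hence
$\mathrm{Im}E>0$. All zeros thus have $\mathrm{Re}\,z<0$, apart from a
simple zero at $z=0$ for $T=T_{SP}$.

We first count the zeros. Equations (\ref{stieltjes}) and (\ref{refl})
show that $f$ is bounded on the circles $|z|=m$, uniformly in the
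integer $m\ge1$. For large $m$ the winding number of $E$ on such a
circle is therefore 2. The circle encloses $m$ double poles, and hence
$2m+2$ zeros. On the real axis $E(-x)\to-\infty$ at $x=n+a$, while
$E(-x)>0$ at $x=n+1-a$ and $E(0)\ge0$. Each of the $2m$ intervals
between the successive points $0,a,1-a,1+a,\dots,m-a$ thus holds a real
zero. Only two zeros are left, and at high $T$ these are the phonon
poles. The count is locally uniform in $T$, so the zeros move
continuously. The phonon poles are complex conjugates in $z$ and can
reach the real axis only at a multiple zero.

Let $L(x)=d\ln f(-x)/dx$. At a multiple zero $z=-x<0$ we have
$cf=1+x^2/b^2$ and $L=2x/(b^2+x^2)$. In particular
\begin{equation}
L(x)>0,\qquad c\,f(-x)\left[1-\tfrac12xL(x)\right]\ge1 .
\label{double}
\end{equation}
We show next that Eq.~(\ref{double}) has no solution with $x>a$. It
implies $f(-x)>1$, and so $s^2>1$. From Eq.~(\ref{refl}),
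\[
\frac L2=\frac{s'}{s}-\left[\psi(1-a+x)-\psi(a+x)\right],
\]
where $\psi$ is the digamma function and
$s'=\pi\sin(2\pi a)/\sin^2\pi(a-x)>0$. The bracket decreases with $x$
and lies between 0 and $\pi\cot\pi a$. Hence $L>0$ forces $s>1$. This
means $x=n+t$ with $0<t<a$, and $n\ge1$ because $x>a$. For such $x$,
\begin{align*}
\frac{s'}s&=\frac{\pi\sin2\pi a}{\sin^2\pi a-\sin^2\pi t}
\ge2\pi\cot\pi a,\\
\frac{s'}s&>\frac{\pi\sin2\pi a}{\sin^2\pi(a+t)}
=\frac{\pi(1-s^{-2})}{\sin2\pi t}\ge\pi(1-s^{-2}).
\end{align*}
The first line gives $L>s'/s$. Using $x>1$, the second line, and
$f(-x)<s^2$, we find
\[
\tfrac12xL>\tfrac\pi2(1-s^{-2})>1-1/f(-x).
\]
This contradicts Eq.~(\ref{double}), since $c\le1$.

It remains to study $0\le x<a$. With $r=\Omega_0/T_{SP}$, the equation
$E(-x)=0$ reads $G(x,b)=p\ln r$, where
\begin{equation}
G(x,b)=\ln f(-x)+p\ln(4\pi b)-\ln\left(1+\frac{x^2}{b^2}\right).
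\label{G}
\end{equation}
As a function of $b$, $G$ increases from $-\infty$ to $\infty$. The
zeros therefore lie on one smooth curve $b=B(x)$, with $B\to0$ for
$x\to a$. Cooling raises $b$ from 0 to $B(0)=r/(4\pi)$, and multiple
zeros are the points with $B'=0$.

The derivative $\partial_xG$ has the sign of
\begin{equation}
L(x)(b^2+x^2)-2x=L(x)\left[b^2-\varphi(x)\right],
\label{convex}
\end{equation}
where $\varphi=2x/L-x^2$. The series
\[
L(x)=2\sum_{n\ge0}\left[\frac1{n+a-x}-\frac1{n+1-a-x}\right]
\]
has only positive Taylor coefficients, so the left side of
Eq.~(\ref{convex}) is strictly convex in $x$. Thus $\varphi$ takes each
positive value at most twice. It is positive on the interval where
$0<xL<2$ and vanishes at both ends. It therefore rises to a single
maximum, at some $x_*$, and then falls.

On this interval we define $\kappa(x)$ by
$G(x,\sqrt\varphi)=p\ln\kappa$, that is
\begin{equation}
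\kappa(x)=4\pi\sqrt{\varphi}\,
\left[f(-x)\left(1-\tfrac12xL\right)\right]^{1/p},
\label{kappa}
\end{equation}
and we set $\kappa=0$ elsewhere. Since $\partial_xG=0$ at
$b=\sqrt\varphi$,
\begin{equation}
d\ln\kappa=\left(1+\frac2p\,\frac{x^2}{\varphi+x^2}\right)
d\ln\sqrt\varphi .
\label{slope}
\end{equation}
So $\kappa$ also has a single maximum, $\kappa_*=\kappa(x_*)$. Now $B'$
has the sign of $\varphi-B^2$. As $G$ increases with $b$, this is the
sign of $\kappa(x)-r$. There are three cases.

For $r>\kappa_*$ we have $B'<0$ throughout. There is no multiple zero,
and the phonon poles keep a nonzero oscillation frequency for all
$T\ge T_{SP}$. The pole that reaches $\omega=0$ starts from $x=a$, the
lowest pole of $\chi_\pi$. This is the central-peak regime.

For $r<\kappa_*$ the equation $\kappa(x)=r$ has two roots $x_1<x_2$. The
function $B$ falls on $(0,x_1)$, rises on $(x_1,x_2)$ and falls again
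beyond $x_2$. While $b<B(x_1)$, the interval holds one simple zero, at
$x>x_2$. The value $b=B(x_1)<B(0)$ is reached above $T_{SP}$. Two more
real zeros then appear at $x_1$, and by our count they are the phonon
poles. One of them follows $B(x)$ to $x=0$, so the phonon is soft.

For $r=\kappa_*$ the function $B$ decreases and is stationary only at
$x_*$. The zero there is multiple and of odd order, and by our count the
order is three. Both phonon poles merge with the magnetic one. Apart
from this marginal case,
\begin{equation}
\text{the phonon is soft}\iff\Omega_0<\kappa_*T_{SP}.
\label{main}
\end{equation}

For $a=1/4$ we put $y=4x$ and obtain
\[
\ell\equiv\frac L8=\sum_{k\ge1}\beta_ky^{k-1},\qquad
\ln f(-x)=2\sum_{k\ge1}\frac{\beta_k}{k}\,y^k,
\]
with $\beta_k=1-3^{-k}+5^{-k}-\dots$. The numbers $1-\beta_k$ lie in
$(0,3^{-k})$. The first six are 0.214602, 0.084034, 0.031054, 0.011055,
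0.003842 and 0.001315. At $y=0.26$ they give $\ell=1.11259$,
$d\ell/dy=1.7234$ and $\ln f=0.48454$. Hence $16\varphi=0.16609$ and
$\kappa=1.4773$, which is a lower bound on $\kappa_*$.

For an upper bound consider $h(y)=\ell(y)(0.1662+y^2)-y$. At $y=0.26$ we
have $h>1.2\times10^{-4}$ and $|h'|<0.0186$, while $h''\ge2\ell\ge\pi/2$
everywhere. Thus $h>1.2\times10^{-4}-0.0186^2/\pi>0$, which means
$16\varphi(x_*)<0.1662$. The bracket in Eq.~(\ref{slope}) is less than
3, so $\kappa_*<1.4773\,(0.1662/0.16608)^{3/2}$. We conclude that
\begin{equation}
1.477<\kappa_*<1.479 .
\label{number}
\end{equation}
The triple pole occurs at $T\approx1.15\,T_{SP}$. With exact Taylor
coefficients the GW criterion gives
$2\pi/(4\beta_2+\pi^2/2)^{1/2}=2.14$. For $1.48<r<2.14$ it predicts a
soft phonon, whereas the phonon poles never stop oscillating.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
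\paragraph*{Application to CuGeO$_3$}
Several phonons are Peierls active in CuGeO$_3$. For $M$ modes with
frequencies $\Omega_1<\dots<\Omega_M$ and couplings $g_\gamma\ne0$, the
RPA poles \cite{GW} are the zeros of $E=\Lambda-cf$, where
\[
\frac1{\Lambda(z)}=\sum_\gamma\frac{w_\gamma}{1+z^2/b_\gamma^2},\qquad
b_\gamma=\frac{\Omega_\gamma}{4\pi T},
\]
and the weights $w_\gamma\propto g_\gamma^2/\Omega_\gamma$ sum to one.
The function $\Lambda$ grows as $z^2$ and has $2M-2$ imaginary poles. It
obeys $\Lambda\ge1$ on the real axis and $\mathrm{Im}\Lambda\ge0$ in the
first quadrant. The count above now leaves $2M$ zeros, the phonon poles.

Suppose that $z=-x<0$ is a multiple zero. Define
$u_\gamma=x^2/(b_\gamma^2+x^2)$ and the probabilities
$\pi_\gamma=\Lambda w_\gamma(1-u_\gamma)$. The two conditions for a
multiple zero become
\[
\frac{xL}2=\sum_\gamma\pi_\gamma u_\gamma,\qquad
cf=\sum_\gamma\frac{\pi_\gamma}{1-u_\gamma}.
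\]
Jensen's inequality yields Eq.~(\ref{double}) again, so $x<a$. Moreover
$xL/2\le u_1$, which is the same as $\varphi(x)\ge b_1^2$. Inserting
both facts into Eq.~(\ref{kappa}) gives
$\kappa(x)\ge4\pi b_1c^{-1/p}=\Omega_1/T_{SP}$. Whatever the couplings,
a phonon can therefore be soft only if
\begin{equation}
\Omega_1\le\kappa_*T_{SP}.
\label{multi}
\end{equation}
The case $M=1$ shows that the constant is optimal. CuGeO$_3$ has
$\Omega_1\approx151$\,K and $T_{SP}=14.1$\,K \cite{GW}, so within the CF
theory none of its phonons can be soft.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\paragraph*{Beyond RPA}
We now turn to the full quantum Hamiltonian
\begin{align}
H={}&\sum_n\left[J\,{\bf S}_n\cdot{\bf S}_{n+1}
+J_2\,{\bf S}_n\cdot{\bf S}_{n+2}+\delta_nY_n\right]\nonumber\\
&+\tfrac12\left(P\cdot P+Q\cdot KQ\right).
\label{H}
\end{align}
Here $n$ runs over the $N$ bonds of any number of periodic spin-1/2
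chains of even length, and $Y_n={\bf S}_n\cdot{\bf S}_{n+1}+\frac14$
obeys $Y_n^2=\frac14$. The dynamical matrix $K$ is positive definite,
and $\delta=CQ$ with a real matrix $C$. Both are otherwise arbitrary, so
any dispersion and any number of branches are allowed.

A Peierls-active mode $Q_0$ is a normal mode of frequency $\Omega_0$
that enters the coupling as $\lambda Q_0O$, with $\lambda^2=2\Omega_0g^2$
and $O=N^{-1/2}\sum_n\epsilon_nY_n$. The signs $\epsilon_n=\pm1$
alternate along each chain. We describe the line shape by the oscillator
strength
\[
d\mu(\omega)=-\frac{\omega}{\pi\Omega_0}\,\mathrm{Im}D(\omega)\,d\omega,
\qquad\omega>0,
\]
where $D$ is now the exact propagator.

Let $E_i$ and $\rho_i$ be the energies and Boltzmann weights of $H$. For
Hermitian operators the form
\begin{align*}
(X,Z)&=\langle[X,[H,Z]]\rangle\\
&=\sum_{ij}(\rho_i-\rho_j)(E_j-E_i)X_{ij}Z_{ji}
\end{align*}
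is symmetric and non-negative. The measure $\mu$ is the distribution of
$\omega=|E_j-E_i|$ in the sum for $(Q_0,Q_0)=1$. The equation of motion
$[H,[H,Q_0]]=\Omega_0^2Q_0+\lambda O$ gives
$(\omega^2-\Omega_0^2)(Q_0)_{ij}=\lambda O_{ij}$. Also $(Q_0,O)=0$,
because $[H,O]$ contains no momenta. Hence
\begin{equation}
\int\omega^2d\mu=\Omega_0^2,\quad
\int(\omega^2-\Omega_0^2)^2d\mu=\lambda^2(O,O).
\label{moments}
\end{equation}
Exact relations and sum rules of this kind are known for electron-phonon
models \cite{Weber,Roesch}. What we add is a bound on $(O,O)$ that holds
at every temperature, even where the fluctuations of $O$ diverge.

Write $\sqrt N\,O=O_+-O_-$, where $O_\pm$ sums $Y_n$ over the bonds with
$\epsilon_n=\pm1$. Positivity of the form gives
\[
N(O,O)\le2(O_+,O_+)+2(O_-,O_-).
\]
Up to a constant, $O_+$ counts the triplets on a set of disjoint dimers.
The only terms of $H$ that fail to commute with it couple neighboring
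dimers, say $(1,2)$ and $(3,4)$, across a bond $n$. With
$\hat J=J+\delta_n$ they read
\begin{align*}
X_n&=\hat J\,{\bf S}_2\cdot{\bf S}_3
+J_2({\bf S}_1\cdot{\bf S}_3+{\bf S}_2\cdot{\bf S}_4)\\
&=\tfrac12\hat J({\bf S}\cdot{\bf l}'-{\bf l}\cdot{\bf S}')
-(\hat J-2J_2)\,{\bf l}\cdot{\bf l}'\\
&\quad+\tfrac14(\hat J+2J_2)\,{\bf S}\cdot{\bf S}'.
\end{align*}
Here ${\bf S},{\bf S}'$ are the total spins of the two dimers,
${\bf l}=({\bf S}_1-{\bf S}_2)/2$ and
${\bf l}'=({\bf S}_3-{\bf S}_4)/2$. The operator ${\bf l}$ interchanges
singlet and triplet, with $l^\alpha|s\rangle=\frac12|t_\alpha\rangle$.

Forming $[O_+,[X_n,O_+]]$ multiplies each matrix element of $X_n$ by
$-k^2$, where $k$ is the change in the number of triplets. For total
spin 0, the two states are linked with $k=2$ by an element of modulus
$\sqrt3\,|\hat J-2J_2|/4$. For total spin 1, the two-triplet state is
linked with $k=1$ to both one-triplet states, by elements of modulus
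$\sqrt2\,|\hat J|/4$. Total spin 2 does not contribute. At fixed
$\delta_n$ the norm of the double commutator is therefore
\[
\max\left(\sqrt3\,|\hat J-2J_2|,\tfrac12|\hat J|\right)
\le\sqrt3\,(J_0+|\delta_n|),
\]
with $J_0=\max(|J-2J_2|,|J|/\sqrt{12})$. The same holds for $O_-$, and
each bond occurs once. Thus
\begin{equation}
(O,O)\le2\sqrt3\,\Big[J_0+\Big(N^{-1}\sum_n
\langle\delta_n^2\rangle\Big)^{1/2}\Big].
\label{fsum}
\end{equation}

To bound the last term we use the Matsubara functions
${\cal G}_{XZ}(\nu)=\int_0^{1/T}d\tau\,e^{i\nu\tau}\langle X(\tau)Z\rangle$.
The equations of motion give
$(K+\nu^2){\cal G}_{QQ}=1-C^T{\cal G}_{YQ}$ and
${\cal G}_{YQ}(K+\nu^2)=-{\cal G}_{YY}C$. It follows that
\[
{\cal G}_{\delta\delta}=V+V{\cal G}_{YY}V,\qquad
V(\nu)=C(K+\nu^2)^{-1}C^T.
\]
We have $0\le V(\nu)\le V_0\equiv\|CK^{-1}C^T\|$. In a real eigenbasis
of $V$ the diagonal elements of ${\cal G}_{YY}$ are non-negative. Taking
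the trace, summing over $\nu$ and using $Y_n^2=\frac14$, we get
\[
N^{-1}\sum_n\langle\delta_n^2\rangle
\le\langle\delta^2\rangle_0+V_0^2/4,
\]
where $\langle\delta^2\rangle_0$ is the bond average for free phonons at
temperature $T$. We define
\begin{equation}
J_*=J_0+\sqrt{\langle\delta^2\rangle_0+V_0^2/4},\qquad
\eta=\frac{4\sqrt3\,g^2J_*}{\Omega_0^3}.
\label{eta}
\end{equation}
Both contain only $T$ and the bare parameters.

Under $\mu$, the variable $\omega^2/\Omega_0^2$ has mean 1 and variance
at most $\eta$. The one-sided Chebyshev inequality then gives, for
$0<\theta<1$,
\begin{equation}
\mu(\omega\le\theta\Omega_0)\le\frac{\eta}{\eta+(1-\theta^2)^2}.
\label{bound}
\end{equation}
This holds for every $N$ and $T$, and so also in the thermodynamic limit
at $T_{SP}$. Without a pole description, we call the phonon soft if at
least half of its oscillator strength moves to $\omega\to0$. By
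Eq.~(\ref{bound}) this can happen only if
\begin{equation}
\Omega_0^3\le4\sqrt3\,g^2J_* .
\label{exact}
\end{equation}
For $\eta\ll1$ the line stays sharp, since at most a fraction $\eta/t^2$
of the strength has $|\omega^2/\Omega_0^2-1|\ge t$.

The frequencies above any fixed $\omega_1>0$ contribute at most
$\coth(\omega_1/2T)/(2\omega_1)$ to $\langle Q_0^2\rangle$, because
$\mu$ has total weight one. A divergence of this diffuse intensity at
$T_{SP}$ must thus come from $\omega\to0$. For small $\eta$, any such
transition has a central peak together with an unsoftened phonon. This
is the scenario of GW, obtained without RPA.

As an illustration we take the parameters of GW: two flat branches at
151\,K and 317\,K, couplings $g_1\approx41$\,K and $g_2\approx71$\,K with
$|g_q|^2\propto1-\cos q$, $J=156$\,K and $J_2=0.24J$. Near $T_{SP}$ they
give $\langle\delta^2\rangle_0\approx(58\,{\rm K})^2$, $V_0\approx55$\,K
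and $J_*\approx146$\,K, so that $\eta_1\approx0.50$ and
$\eta_2\approx0.16$. The lower mode then keeps more than half of its
strength above $\Omega_1/2$, and the upper mode more than three quarters
above $\Omega_2/2$. These numbers depend on couplings that were fitted
within RPA and may be too small \cite{Dobry}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\paragraph*{Generalization}
The derivation of Eqs.~(\ref{kappa}), (\ref{main}) and (\ref{multi})
used only $0<a<1/2$. It covers all antiferromagnetic easy-plane chains,
for which $a=\pi/\{4[\pi-\arccos(J_z/J)]\}$ with $0<J_z\le J$.

The xy chain is equivalent to the ordinary Peierls problem. Its static
response is logarithmic, $2g^2\chi_\pi(0)/\Omega_0
=-1+\lambda_0\ln(T/T_{SP})$, which defines the coupling $\lambda_0$. In
the weak-coupling theory \cite{Rice}, Eq.~(\ref{E}) is replaced by
\[
\frac E{\lambda_0}=\frac{z^2}{b^2}+\ln\frac T{T_{SP}}
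+\psi(\tfrac12+z)-\psi(\tfrac12),
\]
with $b=\sqrt{\lambda_0}\,\Omega_0/(4\pi T)$. A large circle $|z|=m$
encloses $m$ simple poles and $m+2$ zeros. Sign changes account for $m$
real zeros, which again leaves one phonon pair.

At a zero with $x>1/2$, the reflection formula gives
$\pi\tan\pi x>v\equiv x^2/b^2$. If the zero were multiple, we would have
\[
\pi^2+v^2<\frac{\pi^2}{\cos^2\pi x}
=\frac{2v}x+\psi'(\tfrac12+x)<4v+\frac{\pi^2}6,
\]
which no real $v$ satisfies. For $0\le x<1/2$ the zeros solve
$G=\ln(\sqrt{\lambda_0}\,\Omega_0/T_{SP})$, with
\[
G=\psi(\tfrac12)-\psi(\tfrac12-x)+\ln(4\pi b)-x^2/b^2.
\]
This $G$ increases with $b$, and $\partial_xG$ is strictly convex in
$x$. The argument following Eq.~(\ref{G}) therefore applies, with
$\varphi=2x/\psi'(\frac12-x)$. The phonon is soft if and only if
\begin{equation}
\frac{\sqrt{\lambda_0}\,\Omega_0}{T_{SP}}
<\max_x e^{G(x,\sqrt\varphi)}\approx3.18,
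\end{equation}
apart from the marginal case. The maximum lies at $x\approx0.177$. The
real-part criterion would give $4\pi/\sqrt{7\zeta(3)}\approx4.33$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\paragraph*{Discussion}
Within the CF theory the critical mode is overdamped in both regimes.
For the Heisenberg chain, Eq.~(\ref{G}) gives it the rate $2(T-T_{SP})$
near $T_{SP}$, whatever the value of $\Omega_0$. The regimes differ in
the origin of this mode under cooling. They also differ in a way that
needs no labeling of poles. Below the threshold there is a range of
temperatures in which all poles are purely relaxational, while above it
a damped oscillation is always present. The line shape itself changes
smoothly across the threshold.

Collisions of three poles are familiar from the phenomenological model
of an oscillator coupled to one relaxator \cite{Shapiro,Bruce}. The CF
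response has infinitely many poles. We have shown that only the lowest
one can meet the phonon, and scale invariance then makes the threshold a
pure number.

Our two criteria have different scope. Equation (\ref{main}) is sharp,
but it belongs to the CF theory and omits the corrections due to finite
transverse dispersion \cite{Dobry}. Equation (\ref{exact}) holds for the
lattice model with any dispersion, but it is only a necessary condition
and does not prove that a transition occurs. If the CF relation
$T_{SP}\approx0.52\,g^2/\Omega_0$ is inserted, it reads
$\Omega_0^2\lesssim13\,J_*T_{SP}$, which is weaker than Eq.~(\ref{main})
for $T_{SP}\ll J$. We have not determined the exact behavior between
these two scales.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\paragraph*{Conclusions}
With damping included, the boundary between the soft-phonon and
central-peak regimes of the CF theory lies at
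$\Omega_0\approx1.48\,T_{SP}$ and is marked by a triple pole. The same
constant limits softening for any number of branches. The central-peak
scenario itself does not depend on RPA. For
$\Omega_0^3\gg g^2J_*$, the lattice model retains a sharp phonon at
every temperature, and any critical divergence must appear as a central
peak.

\end{document}
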